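\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\BW{\mathrm{BW}}
\def\ii{\mathrm{i}}

\begin{document}

\title{The List-Decoding Size of Barnes-Wall Lattices at All Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many points of the Barnes-Wall lattice of dimension $N$ can lie in a Euclidean ball. Let $\eta$ be the squared radius of the ball divided by the squared minimum distance of the lattice. The bounds of Grigorescu and Peikert~\cite{GP} cover $\eta<1$. We prove that for \emph{every} $\eta\ge1$ the list size is at most $N^{\mathrm{poly}(\eta)\log N}$. For $1\le\eta\le\sqrt N$ it is at least $N^{\Omega(\eta\log N)}$, so the bound is tight up to the degree of the polynomial. As a consequence, these lattices can be list-decoded in quasi-polynomial time exactly when $\eta$ is polylogarithmic in $N$. The same bounds hold for the number of short lattice vectors.
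\end{abstract}

\section{Introduction}\label{sec:intro}

A list decoder for a lattice receives a point of Euclidean space and a radius, and must output all lattice points in the resulting ball. Below half the minimum distance there is at most one such point, and the task is known as bounded-distance decoding. Grigorescu and Peikert~\cite{GP} began the study of larger radii, and further algorithms appear in~\cite{CBCB,MP}. Any list decoder is limited by the length of its output, so the first question about a lattice is how long the list can be.

We consider this question for the Barnes-Wall lattices~\cite{BW}, the Euclidean counterparts of Reed-Muller codes. They are among the most studied lattices in coding theory~\cite{For,MN}. They also arise in quantum information, since their symmetries are Clifford operations and their minimal vectors are stabilizer states~\cite{NRS,KlS}.

Throughout, $N=2^n$, $\ii^2=-1$, $\phi=1+\ii$, and logarithms are to base $2$. We view vectors in $\C^N$ as functions on $\F_2^n$.

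\begin{dfn}[Barnes-Wall lattice]
Let $\BW_0=\Z[\ii]$, and for $n\ge1$ let
$$
\BW_n=\{[u,\,u+\phi u'] : u,u'\in\BW_{n-1}\}\subset\C^N .
$$
\end{dfn}

\begin{dfn}[Relative squared norm]
For $x:\F_2^n\to\C$ let $\rho(x)=\E_{z\in\F_2^n}|x(z)|^2$.
\end{dfn}

The smallest value of $\rho$ on a nonzero vector of $\BW_n$ is $1$. Thus $\rho$ measures squared distances in units of the squared minimum distance.

\begin{dfn}[List-decoding size]
The list-decoding size of $\BW_n$ at distance $\eta$ is
$$
\ell(\eta,n)=\max_{f\in\C^N}\big|\{v\in\BW_n:\rho(v-f)\le\eta\}\big| .
$$
\end{dfn}

Below the minimum distance the list has polynomial size.

\begin{thm}[\cite{GP}]
For $0<\epsilon\le1$ we have $\ell(1-\epsilon,n)\le4(1/\epsilon)^{16n}$.
\end{thm}

The same paper gives an algorithm that works at every distance.

\begin{thm}[\cite{GP}]\label{thm:gp-alg}
There is a deterministic algorithm that, given $f\in\C^N$ and $\eta\ge0$, outputs all $v\in\BW_n$ with $\rho(v-f)\le\eta$ in time $O(N^2)\cdot\ell(\eta,n)^2$.
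\end{thm}

For $\eta>1$ this running time is only as good as our knowledge of $\ell(\eta,n)$. In that range we know of no published upper bound beyond the volume bound $2^{O(N\log(2+\eta))}$.

\subsection{Short vectors of Barnes-Wall lattices}

Taking $f=0$ leads to the problem of counting the lattice vectors with $\rho(v)\le\eta$. For $\eta=1$ this is the kissing number, which is $2^{\Theta(n^2)}$~\cite{BW}. Nebe~\cite{Neb} showed that no vector has $1<\rho(v)<3/2$, and Cao, Hu, Huang and Yang~\cite{CHHY} determined all values of $\rho$ below $2$. Kalra and Sinha~\cite{KaS} define the \emph{Barnes-Wall norm} of an $n$-qubit state as the least $\rho(v)$ over nonzero lattice vectors $v$ proportional to it, and use it as a measure of non-stabilizerness.

The corresponding counts for Reed-Muller codes of constant degree in $n$ variables are known. Kaufman and Lovett~\cite{KL} showed that, up to relative distance $1/2$, the logarithm of the list size and of the number of light codewords gains a factor of $n$ each time the radius doubles. Since Barnes-Wall lattices are built from Reed-Muller codes, one might expect $\log\ell(\eta,n)$ to behave like $n^{\Theta(\log\eta)}$.

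\subsection{Our Results}

We show that it does not. Doubling $\eta$ costs our bound only a constant factor in the exponent, uniformly in $n$ and $\eta$.

\begin{thm}[Main theorem - list-decoding size]\label{thm:main}
There are absolute constants $\beta,c_1,c_2>0$ such that for all $n\ge1$ and $1\le\eta\le\sqrt N$,
$$
c_1(\eta\,n^2+\eta^2)\ \le\ \log\ell(\eta,n)\ \le\ c_2\,\eta^{\beta}n^2 .
$$
The upper bound holds for all $\eta\ge1$.
\end{thm}

For $\eta\ge\sqrt N$, the lower bound at $\sqrt N$ and the volume bound already determine $\log\ell(\eta,n)$ up to a factor $O(\log(2+\eta))$. Combining Theorem~\ref{thm:main} with Theorem~\ref{thm:gp-alg} locates the radius up to which quasi-polynomial list decoding is possible.

\begin{thm}[List-decoding algorithm]
For every $\eta\ge1$, $\BW_n$ can be list-decoded to distance $\eta$ in deterministic time $N^{O(\eta^\beta\log N)}$. This is quasi-polynomial when $\eta\le(\log N)^{O(1)}$. If $\eta=(\log N)^{\omega(1)}$, the list itself can have more than quasi-polynomial size.
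\end{thm}

Our first lower bound uses a ball centered at the origin, so we also obtain the following.

\begin{cor}[Short vectors]
For $n\ge1$ and $1\le\eta\le\sqrt N$, the number of $v\in\BW_n$ with $\rho(v)\le\eta$ lies between $2^{\Omega(\eta n^2)}$ and $2^{O(\eta^\beta n^2)}$. In particular, at most $2^{O(\eta^\beta n^2)}$ states of $n$ qubits have Barnes-Wall norm at most $\eta$.
\end{cor}

We do not determine the optimal $\beta$. The lower bound shows that $\beta\ge2$, and our proof, whose constants are not optimized, gives $\beta=300$. We conjecture that the lower bound is the truth.

\subsection{Techniques}

We show that each lattice point $v$ near a given center has a short description. The description reveals $v$ along a random chain of affine subspaces of $\F_2^n$, each twice as large as the previous one. It therefore suffices to show that one half of $v$ costs $O(\eta^\beta n)$ bits on average, given the other half. When the dimension grows by one, this cost grows by at most the cost of one \emph{quarter} of $v$ given the other three. Bounding each of these increments separately, in the manner of the recursion of~\cite{MN,GP}, would lose a factor of $n$ for every doubling of $\eta$. We avoid the loss by a dichotomy.

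Suppose that some quarter of $v$ is hard to approximate from the rest. Then another lattice point $u$ in the ball agrees with $v$ outside this quarter. The difference $d=v-u$ is a lattice vector that is shorter than the radius by a constant factor, so induction applies to it. Moving the center by $d/2$ decreases the squared radius by $\rho(d)/4$, and this decrease pays for describing $d$ (Lemma~\ref{lem:move}). If no such move is affordable, we show that quarters cost at most half of what they cost inside a random subspace of constant codimension (Lemma~\ref{lem:contract}). The increments are then dominated by a geometric series.

Describing a codeword by a few simpler differences, and letting the minimum distance finish the job, is the technique of~\cite{KL}, where the differences are derivatives of a single polynomial. Our differences are taken between two lattice points, and it is essential that they lie in the lattice again. We also use the Johnson bound, the weighted-counting predictor behind the halving algorithm~\cite{Lit}, and the spreading of a vector by random signs and a Hadamard transform~\cite{AC}. Description lengths are measured by Kolmogorov complexity~\cite{LV}.

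\subsection{Organization}

Section~\ref{sec:list} proves the lower bound, states the main technical lemma, and derives the upper bound from it. Section~\ref{sec:tech} proves that lemma.

\section{List-decoding size of Barnes-Wall lattices}\label{sec:list}

Theorem~\ref{thm:main} is the combination of the next two statements.

\begin{thm}[Upper bound on the list-decoding size]\label{thm:upper}
For all $n\ge1$ and $\eta\ge1$ we have $\log\ell(\eta,n)=O(\eta^{300}n^2)$.
\end{thm}

\begin{lemma}[Lower bound on the list-decoding size]\label{lem:lower}
Let $1\le\eta\le\sqrt N$. At least $2^{\eta n^2/16}$ vectors $v\in\BW_n$ have $\rho(v)\le\eta$. Moreover, $\ell(\eta,n)\ge2^{\eta^2/2}$.
\end{lemma}

\begin{conj}
For $n\ge1$ and $1\le\eta\le\sqrt N$ we have $\log\ell(\eta,n)=\Theta(\eta n^2+\eta^2)$.
\end{conj}

Both proofs use the following standard properties of the lattice (see~\cite{GP,KlS}). We include their short verification.

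\begin{claim}\label{clm:bw}
\begin{enumerate}
\item $\BW_n$ is the $\Z[\ii]$-algebra generated by the functions $\phi a$, where $a:\F_2^n\to\{0,1\}$ is affine. It contains $(-1)^q$ for every polynomial $q$ over $\F_2$ of degree at most $2$.
\item If $v\in\BW_n$ and $T:\F_2^k\to\F_2^n$ is affine, then $v\circ T\in\BW_k$.
\item Every nonzero $v\in\BW_n$ has $\rho(v)\ge1$.
\item For $q$ of degree at most $2$, the unitary map
$(U_qx)(z')=\phi^{-n}\sum_z(-1)^{z\cdot z'+q(z)}x(z)$
sends $\BW_n$ into itself.
\end{enumerate}
\end{claim}

\begin{proof}
By its definition, $\BW_n$ is the $\Z[\ii]$-span of the monomials $\prod_{j\in I}(\phi z_j)$, $I\subseteq[n]$. This span is a ring, because $(\phi z_j)^2=\phi\cdot\phi z_j$. For $\{0,1\}$-valued $a,a'$ we have
$$
\phi(a\oplus a')=\phi a+\phi a'+\ii\phi(\phi a)(\phi a'),\qquad (-1)^{aa'}=1+\ii(\phi a)(\phi a').
$$
This proves 1, and 2 follows from 1. For 3 use induction on $n$. Either both halves of $v$ are nonzero vectors of $\BW_{n-1}$, or one half is zero and the other is a nonzero vector of $\phi\BW_{n-1}$. For 4, multiplication by $(-1)^q$ preserves $\BW_n$ by 1. The matrix $\phi^{-1}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ maps the generators $(1,1)$ and $(0,\phi)$ of $\BW_1$ to $(1-\ii,0)$ and $(1,-1)$, which lie in $\BW_1$. Hence its $n$-th tensor power maps $\BW_n=\BW_1^{\otimes n}$ into itself.
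\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $j=\lfloor\log\eta\rfloor\le n/2$. For each $z'\in\F_2^j$ choose a polynomial $q_{z'}$ of degree at most $2$ in $n-j$ variables, and put $v(z',z)=\phi^j(-1)^{q_{z'}(z)}$. The indicator of a value of $z'$, multiplied by $\phi^j$, is a product of $j$ generators. So $v\in\BW_n$, and $\rho(v)=2^j\le\eta$. There are at least $2^{2^j(n-j)^2/2}\ge2^{\eta n^2/16}$ such vectors.

Next let $N'=2^k$ be the largest power of two not exceeding $\eta^2$. Then $k\le n$, and $\ell(\eta,n)\ge\ell(\eta,k)$ by adding dummy variables. The monomial basis is triangular, so $\BW_k$ has covolume $\prod_{I\subseteq[k]}2^{|I|}=N'^{N'/2}$ in $\mathbb R^{2N'}$. The ball $\{\rho\le\eta\}$ has volume $(\pi\eta N')^{N'}/N'!\ge(\pi\eta)^{N'}$. Averaging over its center gives $\ell(\eta,k)\ge(\pi\eta/\sqrt{N'})^{N'}\ge2^{\eta^2/2}$.
\end{proof}

We turn to the upper bound. We write $K(a\mid b)$ for the prefix Kolmogorov complexity of a finite object $a$ given $b$, and call it the \emph{cost} of $a$ given $b$. We need only the following facts~\cite{LV}.
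\begin{itemize}
\item[(K1)] $K$ is computably approximable from above, and $\sum_a2^{-K(a\mid b)}\le1$ for each $b$.
\item[(K2)] $K(a,a'\mid b)\le K(a\mid b)+K(a'\mid a,b)+O(1)$. Applying a fixed algorithm to the object, or adding information to the condition, increases $K$ by at most $O(1)$.
\item[(K3)] If $p(a\mid b)\ge0$ is computably approximable from below and $\sum_ap(a\mid b)\le1$ for each $b$, then $K(a\mid b)\le-\log p(a\mid b)+O(1)$.
\end{itemize}
Let $Y$ be uniform on a finite set that can be computed from $b$. By (K1), (K3) and Jensen's inequality,
\begin{equation}\label{eq:free}
K(a\mid b)\le-\log\E_Y2^{-K(a\mid b,Y)}+O(1)\le\E_YK(a\mid b,Y)+O(1).
\end{equation}
In other words, a description may use random choices at no charge.

A \emph{center} is a function $m:\F_2^n\to\Q[\ii]$. If $\rho(v-m)<1/4$, then $v$ is the unique lattice point closest to $m$, so $K(v\mid m)=O(1)$. A single coordinate $v(z)$ costs $O(\log(2+|v(z)-m(z)|^2))$ given $m$ and $z$. By concavity,
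\begin{equation}\label{eq:trivial}
K(v\mid m)=O\big(N\log(2+\rho(v-m))\big).
\end{equation}

A \emph{flat} is an affine subspace of $\F_2^n$. A \emph{half} or a \emph{quarter} of a flat is a subflat of codimension $1$ or $2$ in it; if no flat is named, we mean $\F_2^n$. Two flats are \emph{transversal} if they meet and their codimensions add. A \emph{frame} is a tuple of affine forms with independent linear parts. Random flats and frames are uniform subject to the stated conditions. The affine group is transitive on transversal pairs, and on nested pairs, of given codimensions, so any affine-invariant way of generating such a pair generates it uniformly.

We write $x_Z$ for the restriction of $x$ to a set $Z$. A flat of codimension $r$ is identified with $\F_2^{n-r}$ in a fixed computable way. By Claim~\ref{clm:bw}, $v_Z\in\BW_{n-r}$ for $v\in\BW_n$.

\begin{dfn}[Cost of a half and of a quarter]
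Let $v\in\BW_n$ and let $m$ be a center. For flats $F\subset Z$ put
$$
c(v;F,Z)=K(v_F\mid v_{Z\setminus F},F,Z,m).
$$
For $s\in\{1,2\}$ and $0\le r\le n-s$, let $D_s^r(v,m)$ be the average of $c(v;F,Z)$ over flats $Z$ of codimension $r$ and subflats $F$ of codimension $s$ in $Z$.
\end{dfn}

\begin{claim}\label{clm:chain}
For a random flat $Z$ of codimension $k$,
$$
\E_ZK(v\mid v_Z,Z,m)\le\sum_{r<k}D_1^r(v,m)+O(k+1).
$$
\end{claim}

\begin{proof}
Choose a random chain $Z=Z_k\subset\dots\subset Z_0=\F_2^n$, where $Z_r$ has codimension $r$. For $r=k-1,\dots,0$, describe $v$ on $Z_r\setminus Z_{r+1}$ given $v_{Z_{r+1}}$. The average cost of this step is $D_1^r(v,m)+O(1)$. Now remove the chain from the condition by~\eqref{eq:free}.
\end{proof}

We fix the constants
$$
h=22,\qquad\lambda=2^{h+2},\qquad\gamma=\frac{2^{-h-5}}{1+\lambda},\qquad\alpha=298,\qquad\beta=\alpha+2 .
$$
Since $\gamma\ge2^{-52}$ and $0.7^2<1/2$, they satisfy
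\begin{equation}\label{eq:alpha}
48(1+\lambda)\,0.7^{\alpha-1}\le\frac1{32},\qquad
\gamma\,0.7^{1-\alpha}\ge5000h,\qquad
1024\cdot5000\,\gamma^{-2}\,0.7^{\alpha-2}\le\frac1{300}.
\end{equation}

\begin{dfn}[Potential]
Let $\kappa(x)=\E_z|x(z)|^4$ and $w(x)=\rho(x)^\alpha\kappa(x)$. For $n\ge2$ let
$$
J(v,m)=D_1^0(v,m)+\lambda D_2^0(v,m).
$$
\end{dfn}

Note that $\kappa(x)\ge\rho(x)^2$, so $w(x)\ge\rho(x)^\beta$. The following lemma takes any bound $M$ on the list sizes and returns a bound on costs in which $M$ is divided by a parameter of our choice.

\begin{lemma}[Main technical lemma]\label{lem:main}
Let $n_0\ge1$ and $\tau\ge2^{h+4}$ be integers. Suppose that $\log\ell(\eta,n)\le M\eta^\beta$ for all $n\le n_0$ and all integers $\eta\ge1$. Then there are an absolute constant $B$ and integers
$$
A_0\le\dots\le A_{n_0}=O(n_0+\tau+M/\tau)
$$
such that, when all complexities are taken conditional on the table $(A_0,\dots,A_{n_0})$, the following hold for all $n\le n_0$, all $v\in\BW_n$ and all centers $m$:
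\begin{enumerate}
\item[(i)] $D_1^r(v,m)\le A_nw(v-m)+B$ for $0\le r<n$;
\item[(ii)] $J(v,m)\le A_nw(v-m)+B$ if $n\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $n_0\ge1$, and let $M$ be the supremum of $\log\ell(\eta,n)/\eta^\beta$ over $n\le n_0$ and integers $\eta\ge1$. It is finite by the volume bound. It suffices to show that $M=O(n_0^2)$.

Let $\mathcal L\subset\BW_n$ be a list at integer distance $\eta\ge1$, with $n\le n_0$. Approximating the target, choose a center $m$ such that $\rho(v-m)\le2\eta$ for all $v\in\mathcal L$. Let $q$ be a random polynomial of degree at most $2$. The signs $(-1)^{q(z)}$ are $4$-wise independent, so $\E_q\kappa(U_qx)\le3\rho(x)^2$ for every $x$. By Markov's inequality and averaging, there is a $q$ such that $\kappa(U_q(v-m))\le24\eta^2$ for at least half of the $v\in\mathcal L$. For these $v$ we have $w(U_qv-U_qm)=O(\eta^\beta)$.

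Apply Claim~\ref{clm:chain} with $k=n$, together with Lemma~\ref{lem:main}(i). The value at a random point costs $O(\log(2+\eta))$ on average. Hence, for these $v$,
$$
K(U_qv\mid U_qm)=O(n_0A_{n_0}\eta^\beta).
$$
By (K1), $\log|\mathcal L|=O(n_0A_{n_0}\eta^\beta)$. So there is an absolute constant $C'$ such that
$$
M\le C'n_0(n_0+\tau+M/\tau)
$$
for every integer $\tau\ge2^{h+4}$. Taking $\tau=\max(2^{h+4},\lceil2C'n_0\rceil)$ gives $M\le M/2+O(n_0^2)$.
\end{proof}

\section{Proof of the main technical lemma: Lemma~\ref{lem:main}}\label{sec:tech}

Let $C$ be a large absolute constant, to be chosen last. None of the implied constants below depends on $C$, $n_0$, $\tau$ or $M$. Put $A_0=\lceil C(n_0+\tau+M/\tau)\rceil$ and
$$
A_n=\begin{cases}A_{n-1}&\text{if }2^n\le\tau,\\[2pt]
\big\lceil(1+C\sqrt{\tau/2^n}\,)A_{n-1}+C\big\rceil&\text{if }2^n>\tau.\end{cases}
$$
The sum of $\sqrt{\tau/2^n}$ over $2^n>\tau$ is less than $4$. So $A_{n_0}\le e^{4C}(A_0+(C+1)n_0)$, which has the required order.

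We argue by induction on $n$. Write $x=v-m$, and abbreviate $\rho(x)$, $\kappa(x)$, $w(x)$ to $\rho$, $\kappa$, $w$. Subsection~\ref{sub:reduce} disposes of the easy cases and sets up a dichotomy. Subsections~\ref{sub:move} and~\ref{sub:contract} treat its two sides.

\subsection{Reduction to a dichotomy}\label{sub:reduce}

Each $D_s^r(v,m)$ is at most $K(v\mid m)+O(1)$. If $\rho<1/4$, this is $O(1)$, and we choose $B$ so that (i) and (ii) hold in this case.

Now let $\rho\ge1/4$. Then the quantities $1$, $\log(2+\kappa)$ and $(\kappa/\rho^2)\log(2+\rho)$ are all $O(w)$. If $N\le\tau$, then $K(v\mid m)=O(\tau w)$ by~\eqref{eq:trivial}. If $\kappa>\tau\rho^2$, we describe $v$ by $\lceil\rho\rceil\le4\rho$ and its index in the list at that distance. This gives
$$
K(v\mid m)\le M(4\rho)^\beta+O(\log(2+\rho))=O\big((M/\tau+1)w\big).
$$
In both cases (i) and (ii) hold, since $A_n\ge C(\tau+M/\tau)$. There remains the \emph{regular} case
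$$
\rho\ge1/4,\qquad N>\tau,\qquad\kappa\le\tau\rho^2 .
$$
In particular $n\ge h+5$.

\begin{claim}\label{clm:restrict}
In the regular case, let $Z$ be a random flat of codimension $r$, where $1\le r\le h$. Then
$$
\mathrm{Var}\,\rho(x_Z)\le2^r\kappa/N\qquad\text{and}\qquad A_{n-r}\,\E_Zw(x_Z)\le(A_n-C)w .
$$
\end{claim}

\begin{proof}
For distinct points $z,z'$, the events $z\in Z$ and $z'\in Z$ are negatively correlated. This gives the variance bound. We have $\E\rho(x_Z)=\rho$ and $\E\kappa(x_Z)=\kappa$, and always $\rho(x_Z)\le2^r\rho$ and $\kappa(x_Z)\le2^r\kappa$. Therefore
$$
\E w(x_Z)\le w+O(\rho^{\alpha-1}\kappa)\,\E|\rho(x_Z)-\rho|\le\big(1+O(\sqrt{\tau/N})\big)w .
$$
The claim follows from $A_{n-r}\le A_{n-1}$ and the definition of $A_n$.
\end{proof}

For $r\ge1$ and a random half $X$, we have $D_1^r(v,m)\le\E_XD_1^{r-1}(v_X,m_X)+O(1)$. So the induction hypothesis and Claim~\ref{clm:restrict} prove (i) for $r\ge1$, for all pairs $(v,m)$ in dimension $n$.

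We also have $D_1^0\le2D_1^1+O(1)$. Indeed, we may cut the unknown half in two by a random transversal half, and describe each piece inside its own side of the cut. Since $A_n\ge C$, it follows that for every $u\in\BW_n$, every center $m'$ and every $0\le r<n$,
\begin{equation}\label{eq:weak}
D_1^r(u,m')\le3A_n\max\big(w(u-m'),\,4^{-\beta}\big).
\end{equation}

It remains to prove (ii), which contains the case $r=0$ of (i). For this we use a second induction, on $\lfloor8\rho\rfloor$. Fix a regular pair $(v,m)$.

Let $\delta=1/(100\alpha(1+\rho))$. Choose dyadic rationals
$$
R\in[\rho,(1+\delta)\rho],\qquad Q\in[\kappa,(1+\delta)\kappa]
$$
with $K(R,Q)=O(\log(2+\kappa))=O(w)$. Put
$$
\Psi=A_nR^\alpha Q,\qquad S=\{u\in\BW_n:\rho(u-m)\le R,\ \kappa(u-m)\le Q\}.
$$
The finite set $S$ contains $v$ and can be computed from $m,R,Q$. By the choice of $\delta$,
\begin{equation}\label{eq:round}
R\le\rho+\frac1{100},\qquad A_nw\ge\Psi\Big(1-\frac1{8R}\Big).
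\end{equation}
By~\eqref{eq:weak}, $D_1^0(u,m)\le3\Psi$ for all $u\in S$. If $u\in S\setminus\{v\}$, $d=v-u$ and $\theta=\rho(d)$, then $\theta\ge1$ and $1\le\kappa(d)\le16Q$. So~\eqref{eq:weak} also gives
\begin{equation}\label{eq:diff}
D_1^r(d,0),\ D_1^r(v,u)\ \le\ 48\,\Psi\,(\theta/R)^\alpha\qquad(0\le r<n).
\end{equation}

From now on, $c(\cdot\,;\cdot,\cdot)$ refers to the center $m$. For a quarter $F$ and $u\in\BW_n$, let
$$
e(u,F)=\E_Z\,c(u;F\cap Z,Z),
$$
where $Z$ is a random flat of codimension $h$ transversal to $F$. Then $\E_Fe(v,F)=D_2^h(v,m)$. Call $F$ \emph{balanced} if $\rho(x1_F)\le0.3R$, where $x1_F$ is $x$ set to zero outside $F$. Let $y=y(F)$ be the least of $1,2,4,\dots$ with $e(v,F)\le y$. Thus $y\le2e(v,F)+1$.

The next claim provides, for each balanced quarter, a lattice point near $v$ that is almost free to describe.

\begin{claim}\label{clm:neighbor}
For every balanced quarter $F$ there is $u_F\in S$, equal to $v$ outside $F$, such that
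$$
e(u_F,F)\le y,\qquad\theta_F:=\rho(v-u_F)\le0.7R,\qquad K(u_F\mid v_{F^c},F,m,R,Q,y)=O(1).
$$
\end{claim}

\begin{proof}
Consider all $u\in S$ that equal $v$ outside $F$ and satisfy $\rho((u-m)1_F)\le0.3R$ and $e(u,F)\le y$. The vector $v$ is one of them. By (K1), they can be enumerated from the data in the condition. Run the enumeration, and keep $u$ if $\rho(u-u')>0.7R$ for all previously kept $u'$.

Suppose that $L\ge2$ vectors $u_1,\dots,u_L$ are kept. As in the Johnson bound,
$$
0.7R\binom L2<\sum_{j<l}\rho(u_j-u_l)\le L\sum_j\rho\big((u_j-m)1_F\big)\le0.3RL^2 .
$$
So at most $6$ vectors are ever kept. Some kept vector $u_F$, possibly $v$ itself, has $\rho(v-u_F)\le0.7R$. Its position among the kept vectors describes it.
\end{proof}

We now state the two sides of the dichotomy.

\begin{lemma}[Moving the center]\label{lem:move}
If some balanced quarter $F$ has $\theta_F/R\ge y(F)/(\gamma\Psi)$, then $J(v,m)\le A_nw+B$.
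\end{lemma}

\begin{lemma}[Contraction]\label{lem:contract}
If every balanced quarter $F$ has $\theta_F/R<y(F)/(\gamma\Psi)$, then
$$
D_2^0(v,m)\le\tfrac12D_2^h(v,m)+O(w).
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}, given Lemmas~\ref{lem:move} and~\ref{lem:contract}]
By Lemma~\ref{lem:move}, we may assume that Lemma~\ref{lem:contract} applies. We first show that
\begin{equation}\label{eq:descend}
D_1^0(v,m)\le D_1^h(v,m)+2^{h+1}D_2^h(v,m)+O(1).
\end{equation}
Let $G=\{a=1\}$ be the unknown half, and extend $a$ to a random frame $(a,b_0,\dots,b_h)$. The forms $b_0,\dots,b_h$ cut $\F_2^n$ into $2^{h+1}$ cells. List the cells as $V_1,V_2,\dots$ along a fixed Hamiltonian path of the $(h+1)$-dimensional cube. Each $Z_j=V_j\cup V_{j+1}$ is then a flat of codimension $h$.

First describe $v$ on $G\cap Z_1$, which is a half of $Z_1$. Then, for $j=2,3,\dots$, describe $v$ on $G\cap V_{j+1}$. This is a quarter of $Z_j$, and the rest of $v_{Z_j}$ is already known. Averaging over $G$ and the frame, and using~\eqref{eq:free}, proves~\eqref{eq:descend}.

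Recall that $\lambda=2^{h+2}$. Let $Z$ be a random flat of codimension $h$. By~\eqref{eq:descend}, Lemma~\ref{lem:contract}, the induction on $n$ and Claim~\ref{clm:restrict},
\begin{align*}
J(v,m)&\le D_1^h(v,m)+\lambda D_2^h(v,m)+O(w)\\
&\le\E_ZJ(v_Z,m_Z)+O(w)\ \le\ (A_n-C)w+B+O(w).
\end{align*}
This is at most $A_nw+B$ when $C$ is large.
\end{proof}

\subsection{Moving the center: proof of Lemma~\ref{lem:move}}\label{sub:move}

Write $u=u_F$, $d=v-u$ and $\theta=\theta_F$. The hypothesis gives $\theta>0$, so $1\le\theta\le0.7R$. In particular $\rho\ge1$, and hence $R,Q\ge1$.

Let $m'=m+d/2$. Then $v-m'$ is the average of $v-m$ and $u-m$. The parallelogram law, convexity and~\eqref{eq:round} give
$$
\rho(v-m')\le R-\theta/4\le\rho-1/8,\qquad\kappa(v-m')\le Q .
$$
So the second induction applies to $(v,m')$. Using~\eqref{eq:round} and $\theta\ge1$,
\begin{equation}\label{eq:gain}
J(v,m')\le\Psi\Big(1-\frac\theta{4R}\Big)+B\le A_nw+B-\frac{\Psi\theta}{8R}.
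\end{equation}

Let $\Gamma=\E_XK(d\mid v_X,X,m)$, for a random half $X$. The complement of a random half is a random half. The complement of a random quarter contains three halves, and a random one of these is again a random half. In either case we may first describe $d$, and then use the center $m'$. Hence
\begin{equation}\label{eq:switch}
J(v,m)\le J(v,m')+(1+\lambda)(\Gamma+O(1)).
\end{equation}

We now bound $\Gamma$. Specifying $F$ costs $O(n)$. The half $X$ fails to be transversal to $F$ with probability $3/(N-1)$. In that event we describe $d$ by~\eqref{eq:trivial}, which contributes $O(\log(2+R))$ to $\Gamma$.

Suppose that $X$ is transversal to $F$. Partition $X$ at random into $2^{h-1}$ parallel flats of codimension $h$ transversal to $F$. Averaged over $X$ as well, each part $Z$ is uniform among all such flats. We know $u_{Z\setminus F}=v_{Z\setminus F}$, so $u_{F\cap Z}$ costs $e(u,F)+O(1)\le y+O(1)$ on average. After doing this for all parts we know $u_X$, and hence $d_X$. The rest of $d$ contributes at most $D_1^0(d,0)+O(1)$. By~\eqref{eq:diff},
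$$
\Gamma\le2^hy+48\,\Psi(\theta/R)^\alpha+O(n+R).
$$

The hypothesis and the choice of $\gamma$ give $(1+\lambda)2^hy\le\Psi\theta/(32R)$. Since $\theta/R\le0.7$, the first inequality in~\eqref{eq:alpha} gives
$$
48(1+\lambda)\Psi(\theta/R)^\alpha\le\Psi\theta/(32R).
$$
Finally, $\Psi\theta/R\ge A_nR\ge CnR$. So for large $C$ the remaining terms add up to at most $\Psi\theta/(16R)$. Thus the last term of~\eqref{eq:switch} is at most $\Psi\theta/(8R)$, and~\eqref{eq:gain} completes the proof. \qed

\subsection{Contraction: proof of Lemma~\ref{lem:contract}}\label{sub:contract}

To describe $v$ on a quarter $F$, we first describe it on the intersection of $F$ with a small random flat $Z$. We then fill in the rest, using $u_F$ as the center. The first claim shows that the first step is cheap for most $F$, because the costs of many such intersections add up to the cost of a single half.

\begin{claim}\label{clm:predict}
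Let $1\le k\le n-2$. There is a function $\sigma_k\ge0$ on quarters with $\E_F\sigma_k(F)\le4\Psi/k$ such that, for every quarter $F$,
$$
\E_ZK(v_{F\cap Z}\mid v_{F^c},F,Z,m,R,Q)\le\sigma_k(F)+O(1).
$$
Here $Z$ is a random flat of codimension $k$ transversal to $F$.
\end{claim}

\begin{proof}
Consider assignments of integers $L(u,X)\ge0$ to vectors $u\in S$ and halves $X$, subject to
$$
\sum_{u'\in S:\ u'_X=u_X}2^{-L(u',X)}\le1\qquad\text{for all $u$ and $X$.}
$$
Fix the first one that minimizes $\max_{u\in S}\E_XL(u,X)$. It can be computed from $m,R,Q$ by a finite search, since the constant $\lceil\log|S|\rceil$ is a feasible assignment. The assignment $K(u\mid u_X,X,m)$ is also feasible, and $D_1^0(u,m)\le3\Psi$ on $S$. Hence $\E_XL(v,X)\le3\Psi+O(1)\le4\Psi$.

Take a random frame $(a,b_0,\dots,b_k)$. Let $X=\{a=0\}$, and for $0\le j\le k$ let
$$
F_j=\{a=b_j=1\},\qquad Z_j=\{b_l=0\text{ for all }l\ne j\},\qquad G_j=F_j\cap Z_j .
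$$
Let $W_j$ be the sum of $2^{-L(u,X)}$ over all $u\in S$ that agree with $v$ on $X\cup G_0\cup\dots\cup G_{j-1}$. Then $W_0\le1$ and $W_{k+1}\ge2^{-L(v,X)}$. So the nonnegative numbers $\xi_j=\log(W_j/W_{j+1})$, $0\le j\le k$, have sum at most $L(v,X)$.

The sets $X,G_0,\dots,G_{j-1}$ are disjoint from $F_j$. As a function of the values on $G_j$, the ratio $W_{j+1}/W_j$ is therefore a probability distribution that can be computed from $v_{F_j^c}$, $m$, $R$, $Q$, $j$ and the frame. By (K3), $v_{G_j}$ costs at most $\xi_j+O(1)$ given these data.

Now choose $j$ uniformly as well. Then $(F_j,Z_j)$ is a random transversal pair. Put $\sigma_k(F)=\E[\xi_j\mid F_j=F]$, so that $\E_F\sigma_k(F)\le4\Psi/(k+1)$. For each fixed pair $(F,Z)$, remove $j$ and the frame from the condition by~\eqref{eq:free}. Averaging over $Z$ gives the claim.
\end{proof}

For $y\in\{1,2,4,\dots\}$ define
$$
s(y)=\min\Big(0.7,\ \frac y{\gamma\Psi}\Big),\qquad
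k(y)=\min\Big(n-2,\ \Big\lfloor\frac y{5000\,\Psi\,s(y)^\alpha}\Big\rfloor\Big).
$$
By the hypothesis of the lemma, $\theta_F/R\le s(y(F))$ for every balanced $F$. Since $y/\Psi\ge\gamma s(y)$, the second inequality in~\eqref{eq:alpha} gives $k(y)\ge h$. The number $k(y)$ can be computed from $y$, $R$, $Q$, $n$ and the table.

\begin{claim}\label{clm:fill}
Let $F$ be balanced, $y=y(F)$ and $k\le k(y)$. For a random flat $Z$ of codimension $k$ transversal to $F$,
$$
\E_ZK(v\mid v_Z,Z,u_F)\le y/32+O(1).
$$
\end{claim}

\begin{proof}
This is clear if $u_F=v$. Otherwise $\Psi(\theta_F/R)^\alpha=A_n\theta_F^\alpha Q\ge C/16$. So Claim~\ref{clm:chain} and~\eqref{eq:diff} bound the average over \emph{all} flats of codimension $k$ by $50k\Psi s(y)^\alpha+O(1)$. A random flat of dimension at least $2$ is transversal to $F$ with probability at least $3/8$. Conditioning on this event gives the bound $150k\Psi s(y)^\alpha+O(1)$, which is at most $y/32+O(1)$.
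\end{proof}

Call a balanced quarter $F$, with $y=y(F)$, \emph{exceptional} if $k(y)<n-2$ and $\sigma_{k(y)}(F)>y/32$.

\begin{claim}\label{clm:rare}
A random quarter is exceptional with probability at most $1/300$.
\end{claim}

\begin{proof}
Fix $y$ with $k(y)<n-2$, and put $t=y/(\gamma\Psi)$. Then $k(y)\ge y/(2\cdot5000\,\Psi s(y)^\alpha)$. By Claim~\ref{clm:predict} and Markov's inequality,
$$
\Pr_F\big[\sigma_{k(y)}(F)>y/32\big]\le\frac{128\,\Psi}{y\,k(y)}\le\frac{256\cdot5000}{\gamma^2}\cdot\frac{\min(0.7,t)^\alpha}{t^2}.
$$
As $y$ runs over the powers of two, the last fraction sums to at most $4\cdot0.7^{\alpha-2}$, since it decays geometrically on each side of $t=0.7$. Now use the third inequality in~\eqref{eq:alpha}.
\end{proof}

For an exceptional $F$, let $g(F)$ be the least integer such that $c(v;F\cap Z,Z)\le g(F)$ for at least $2/3$ of the flats $Z$ of codimension $h$ transversal to $F$. By minimality, $c(v;F\cap Z,Z)\ge g(F)$ for more than $1/3$ of these flats. Put $g(F)=0$ for all other quarters.

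The next claim shows that the rare exceptional quarters weigh more heavily on a small flat than on the whole space. The reason is that many different quarters have the same intersection with a small flat.

\begin{claim}\label{clm:amplify}
$\E_Fg(F)\le\frac13D_2^h(v,m)$.
\end{claim}

\begin{proof}
Take a random frame $(a_1,b_1,\dots,a_{12},b_{12})$, and let
$$
F_j=\{a_j=b_j=1\},\qquad Z=\{a_j=a_1\text{ and }b_j=b_1\text{ for }2\le j\le12\}.
$$
The flat $Z$ has codimension $22=h$, each $(F_j,Z)$ is a random transversal pair, and $F_j\cap Z$ does not depend on $j$. So $Y=c(v;F_1\cap Z,Z)$ has expectation $D_2^h(v,m)$.

Let $\mathcal E_j$ be the event that $F_j$ is the only exceptional quarter among the twelve and that $Y\ge g(F_j)$. These events are disjoint. Condition on an exceptional value of $F_j$. Then $Y\ge g(F_j)$ with probability at least $1/3$. Each other $F_l$ is uniform among the quarters transversal to $F_j$, which make up at least half of all quarters. By Claim~\ref{clm:rare}, it is exceptional with probability at most $1/150$. So $\mathcal E_j$ has conditional probability at least $1/3-11/150\ge1/4$. Therefore
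$$
\E Y\ge\sum_{j=1}^{12}\E\big[g(F_j)1_{\mathcal E_j}\big]\ge3\,\E_Fg(F).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
We show that every balanced quarter $F$ satisfies
\begin{equation}\label{eq:quarter}
c(v;F,\F_2^n)\le g(F)+\tfrac16e(v,F)+O(w).
\end{equation}
We are given $v_{F^c}$, $F$ and $m$. First describe $R$, $Q$, $y$ and $u_F$. By Claim~\ref{clm:neighbor}, this costs $O(w+\log(2+y))$. Next we take a random flat $Z$ transversal to $F$ and describe $v_{F\cap Z}$, after which $v_Z$ is known. Finally we describe $v$ given $v_Z$ and $u_F$. The codimension of $Z$ depends on $F$.
\begin{itemize}
\item If $F$ is not exceptional, take codimension $k(y)$. If $k(y)<n-2$, then $v_{F\cap Z}$ costs at most $y/32+O(1)$ on average, by Claim~\ref{clm:predict}. If $k(y)=n-2$, then $F\cap Z$ is a random point of $F$, and the average cost is $O(\log(2+\rho))$. By Claim~\ref{clm:fill} and~\eqref{eq:free}, the last two steps together cost at most $y/16+O(w)$.
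\item If $F$ is exceptional, take codimension $h\le k(y)$. For at least $2/3$ of the flats $Z$, the cost of $v_{F\cap Z}$ is at most $g(F)+O(1)$. By Claim~\ref{clm:fill} and Markov's inequality, for at least $1/2$ of them the last step costs at most $y/16+O(1)$. So both bounds hold for at least $1/6$ of them. By the first inequality in~\eqref{eq:free}, the two steps together cost at most $g(F)+y/16+O(1)$.
\end{itemize}
In both cases the total is at most $g(F)+y/13+O(w)$. Since $y\le2e(v,F)+1$, this proves~\eqref{eq:quarter}.

If $F$ is not balanced, then $\rho(x_F)>1.2\rho$. By Claim~\ref{clm:restrict} and Chebyshev's inequality, this happens with probability at most $100\kappa/(N\rho^2)$. By~\eqref{eq:trivial}, such quarters contribute $O((\kappa/\rho^2)\log(2+\rho))=O(w)$ to $D_2^0(v,m)$. Averaging~\eqref{eq:quarter} over $F$ and applying Claim~\ref{clm:amplify}, we conclude that
$$
D_2^0(v,m)\le\Big(\frac13+\frac16\Big)D_2^h(v,m)+O(w).\qedhere
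$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} N.~Ailon and B.~Chazelle. The fast Johnson-Lindenstrauss transform and approximate nearest neighbors. \emph{SIAM J. Comput.} 39, 2009.

\bibitem{BW} E.~S.~Barnes and G.~E.~Wall. Some extreme forms defined in terms of Abelian groups. \emph{J. Austral. Math. Soc.} 1, 1959.

\bibitem{CHHY} Y.~Cao, S.~Hu, H.~Huang and M.~Yang. The norm spectrum of Barnes-Wall lattices below twice the minimum. arXiv:2610.15288, 2026.

\bibitem{CBCB} V.~Corlay, J.~J.~Boutros, P.~Ciblat and L.~Brunel. On the decoding of Barnes-Wall lattices. arXiv:2001.05907, 2020.

\bibitem{For} G.~D.~Forney. Coset codes II: Binary lattices and related codes. \emph{IEEE Trans. Inform. Theory} 34, 1988.

\bibitem{GP} E.~Grigorescu and C.~Peikert. List decoding Barnes-Wall lattices. \emph{IEEE Conference on Computational Complexity}, 2012. arXiv:1112.1994.

\bibitem{KaS} A.~R.~Kalra and P.~Sinha. Stabilizer ranks, Barnes Wall lattices and magic monotones. \emph{Quantum} 10:2179, 2026.

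\bibitem{KL} T.~Kaufman and S.~Lovett. The list-decoding size of Reed-Muller codes. arXiv preprint, 2008.

\bibitem{KlS} V.~Kliuchnikov and S.~Sch\"onnenbeck. Stabilizer operators and Barnes-Wall lattices. arXiv:2404.17677, 2024.

\bibitem{LV} M.~Li and P.~Vit\'anyi. \emph{An Introduction to Kolmogorov Complexity and Its Applications}, 3rd edition, Chapters 3 and 4. Springer, 2008.

\bibitem{Lit} N.~Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning} 2, 1988.

\bibitem{MN} D.~Micciancio and A.~Nicolosi. Efficient bounded distance decoders for Barnes-Wall lattices. \emph{IEEE International Symposium on Information Theory}, 2008.

\bibitem{MP} E.~Mook and C.~Peikert. Lattice (list) decoding near Minkowski's inequality. arXiv:2010.04809, 2020.

\bibitem{Neb} G.~Nebe. The second minimum of Barnes-Wall lattices. arXiv:2603.23133, 2026.

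\bibitem{NRS} G.~Nebe, E.~M.~Rains and N.~J.~A.~Sloane. The invariants of the Clifford groups. \emph{Des. Codes Cryptogr.} 24, 2001.

\end{thebibliography}

\end{document}
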